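\documentclass{article}
\newtheorem{sect}{}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\Ext}{\mbox{\rm Ext}}
\usepackage{latexsym}

\begin{document}

\title{Double Covers and Non-invertibility \\ of the 2-twist Spun Trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2-twist spun trefoil is a knotted sphere that is known not to be
isotopic to its orientation reverse. A short proof is given here that
uses only the knot group and textbook algebraic topology. An inversion
of the knot would act on the second homology of the double cover of the
exterior. Poincar\'e duality computes this action with one sign, and
the fundamental group computes it with the other. The argument also
applies after trivial $1$-handles are attached.
\end{abstract}

\section{Introduction}

A knotted surface is invertible if an ambient isotopy carries it onto
itself with the opposite orientation. We give an elementary proof that
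the 2-twist spun trefoil is non-invertible (Theorem~\ref{main}), and
that it remains so when its genus is raised by trivial $1$-handles
(Theorem~\ref{stable}).

The idea is as follows. The double cover $W$ of the knot exterior has
fundamental group $\Z\times\Z_3$. An inversion would lift to $W$, and
would act by $-1$ on $\Z$ and by some sign $\epsilon$ on $\Z_3$. The
group $H_2(W)$ is finite because $\chi(W)=0$, and duality then forces
the lift to act on it by $\epsilon$. But $H_2(W)$ maps onto
$H_2(\Z\times\Z_3)=\Z\otimes\Z_3$, where the action is by $-\epsilon$.

The theorem has several earlier proofs. Farber \cite{Farber} (see also
Hillman \cite{Hillman}) used the Farber-Levine pairing, whose existence
and non-singularity come from a duality theory for infinite cyclic
covers \cite{Farber,Levine}. Kawauchi extended this pairing to
surfaces of higher genus \cite{Kawauchi}. Ruberman \cite{Ruberman} used
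Casson-Gordon invariants. Carter, Jelsovsky, Kamada, Langford, and Saito
\cite{CJKLS} proved the theorem, along with its higher genus version,
by constructing quandle cocycle invariants and evaluating one of them on
a braid chart. Rourke and Sanderson \cite{RS} used the rack space and a
computer calculation, and Satoh \cite{Satoh} computed cocycle invariants
from surface diagrams. Gordon \cite{Gordon} gave a short geometric
argument for a large class of twist-spun knots. It rests on Zeeman's
fibration theorem \cite{Zeeman}, which in the present case gives a
punctured lens space as the fiber.

The proof below needs no fibration, Seifert solid, infinite cyclic
cover, surface diagram, or cocycle, and no knot invariant has to be
constructed. Its only calculation is a change of generators in a group
with two generators. The three homological facts on which it depends
are stated in Remark~\ref{facts}.

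The closest earlier argument is that of Farber and Hillman. It also
draws a contradiction from duality on the $3$-torsion, and it also
applies to every knotted sphere with this group. Our contribution is to
replace the Farber-Levine pairing by Hopf's theorem in a single double
cover. Hopf's theorem, duality, and Euler characteristics of finite
covers were combined by Hausmann and Weinberger \cite{HW} for a
different purpose, to restrict the fundamental groups of $4$-manifolds.
The knot group itself is classical \cite{Fox,Zeeman}, and is
recomputed for completeness.

\begin{sect}{\bf Organization.\ }{\rm
Section~\ref{group} defines the knot and determines its group.
Section~\ref{cover} studies the second homology of the double cover.
The two theorems are deduced in Section~\ref{themain}.
}\end{sect}

\section{The 2-twist Spun Trefoil and Its Group}
\label{group}

By a {\it knotted surface} we mean a closed, connected, oriented surface
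$F$ smoothly embedded in $S^4={\bf R}^4\cup\{\infty\}$. Its
{\it exterior} is the complement of an open tubular neighborhood. If $F$
is invertible, then there is an orientation-preserving diffeomorphism of
$S^4$ that maps $F$ to itself and reverses the orientation of $F$. We
call such a map an {\it inversion}. All homology has integer
coefficients.

\begin{sect}{\bf Definition \cite{Zeeman}.\/} {\rm
Write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$. Let $k\subset B^3$ be an
arc that joins the two poles, follows the polar axis near its ends, and
is tied in a trefoil. Let $r_\theta$ denote rotation through the angle
$\theta$ about this axis. The {\it $2$-twist spun trefoil} is the sphere
$$K=\{(r_{2\theta}(p),\theta) : p\in k,\ \theta\in S^1\}
\ \cup\ (\partial k\times D^2).$$
}\end{sect}

\begin{sect}{\bf Lemma.\/} \label{pi}
The fundamental group of $S^4\setminus K$ is
$$G=\langle x,z \mid z^3=1,\ xzx^{-1}=z^{-1}\rangle,$$
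where $x$ is a meridian.
\end{sect}
{\it Proof.\/}
The map $(p,\theta)\mapsto(r_{2\theta}(p),\theta)$ identifies
$(B^3\setminus k)\times S^1$ with the part of $S^4\setminus K$ in
$B^3\times S^1$. This part therefore has group
$\langle x,y \mid xyx=yxy\rangle\times\langle t\rangle$, where the
meridian $x$ is the equator of $B^3$ and $t$ is the circle factor. The
other part is $(S^2\setminus\partial k)\times D^2$. By van Kampen's
theorem, attaching it kills the loop $\{e\}\times\partial D^2$, for $e$
on the equator, and has no other effect. In the product coordinates this
loop is $\theta\mapsto(r_{-2\theta}(e),\theta)$, which represents
$x^{\pm2}t$. So we obtain the trefoil group with $x^2$ made central.

Since $y$ is conjugate to $x$, making $x^2$ central is the same as
imposing $y^2=x^2$. Put $y=zx$. Then $y^2=x^2$ becomes
$xzx^{-1}=z^{-1}$. Given this relation, $xyx=z^{-1}x^3$ and
$yxy=z^2x^3$, so $xyx=yxy$ becomes $z^3=1$.
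$\Box$

\vspace{5mm}

Thus $G$ is a semidirect product of $\Z_3$ and $\Z$. Its elements are
the $z^ax^b$ with $a\in\Z_3$ and $b\in\Z$, the exponent $b$ is the
abelianization, and $x^2$ is central. The elements with $b$ even form
the subgroup
$$A=\langle x^2\rangle\times\langle z\rangle\cong\Z\times\Z_3$$
of index two.

\begin{sect}{\bf Lemma.\/} \label{auto}
Let $\phi$ be an automorphism of $G$ that acts by $-1$ on the
abelianization. Then $\phi(x^2)=x^{-2}$ and $\phi(z)=z^\epsilon$ for some
$\epsilon=\pm1$. In particular, $\phi(A)=A$.
\end{sect}
{\it Proof.\/}
The only elements of order three are $z^{\pm1}$. Also
$\phi(x)=z^ax^{-1}$ for some $a$, and
$(z^ax^{-1})^2=z^az^{-a}x^{-2}=x^{-2}$.
$\Box$

\section{Homology of the Double Cover}
\label{cover}

\begin{sect}{\bf Remark.\/} \label{facts} {\rm
The following standard facts hold for any compact, connected, oriented,
smooth $4$-manifold $W$.

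(I) {\it Poincar\'e-Lefschetz duality} \cite[Theorem 3.43]{Hatcher}.
The map $\alpha\mapsto\alpha\cap[W]$ is an isomorphism
$H^i(W,\partial W)\to H_{4-i}(W)$. If $g$ is an orientation-preserving
diffeomorphism of $W$, then $g_*(g^*\alpha\cap[W])=\alpha\cap[W]$.

(II) {\it Universal coefficients} \cite[Theorem 3.2]{Hatcher}.
The torsion subgroup of $H^2(W,\partial W)$ is naturally isomorphic to
$\Ext(H_1(W,\partial W),\Z)$.

(III) {\it Hopf's theorem} \cite[Theorem II.5.2]{Brown}.
The natural map $H_2(W)\to H_2(\pi_1W)$ is onto. Indeed, a
$K(\pi_1W,1)$ can be built from $W$ by attaching cells of dimension at
least three.
}\end{sect}

For the rest of this section, $F$ is a knotted surface whose group is
$G$, with $x$ a meridian. Let $X$ be its exterior, and let $W\to X$ be
the double cover with $\pi_1W=A$, oriented by lifting the orientation of
$S^4$. A meridian in $\partial X$ does not lift to a loop, so
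$\partial W$ is connected. Hence $H_1(W,\partial W)$ is the quotient of
$H_1(W)=A$ by the image of $H_1(\partial W)$. This image contains $x^2$,
and therefore
\begin{equation}\label{rel}
H_1(W,\partial W)\mbox{ is generated by the class of $z$, and is finite.}
\end{equation}
Since $H_2(\Z)=H_2(\Z_3)=0$, the K\"unneth formula gives
\begin{equation}\label{kun}
H_2(A)=H_1(\langle x^2\rangle)\otimes H_1(\langle z\rangle)\cong\Z_3,
\end{equation}
naturally with respect to automorphisms of the two factors.

\begin{sect}{\bf Lemma.\/} \label{finite}
If $F$ is a sphere, then $H_2(W)$ is finite.
\end{sect}
{\it Proof.\/}
We have $\chi(W)=2\chi(X)=2(\chi(S^4)-\chi(F))=0$. The Betti numbers of
$W$ satisfy $b_0=b_1=1$ and $b_4=0$, and $b_3=0$ by (I) and (\ref{rel}).
Thus $b_2=0$.
$\Box$

\begin{sect}{\bf Proposition.\/} \label{key}
If $F$ admits an inversion, then every element of finite order in
$H_2(W)$ maps to zero in $H_2(A)$.
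\end{sect}
{\it Proof.\/}
Let $h$ be an inversion. By uniqueness of tubular neighborhoods we may
assume that $h(X)=X$, and after a further isotopy that $h$ fixes a base
point. Since $h$ preserves the orientation of $S^4$ and reverses that of
$F$, it reverses meridians. By Lemma~\ref{auto}, $h$ lifts to an
orientation-preserving diffeomorphism $g$ of $W$ that acts on
$\pi_1W=A$ by
$$x^2\mapsto x^{-2},\qquad z\mapsto z^\epsilon\qquad(\epsilon=\pm1).$$

By (\ref{rel}), $g_*$ is multiplication by $\epsilon$ on
$H_1(W,\partial W)$. By (II), $g^*$ is multiplication by $\epsilon$ on
the torsion subgroup of $H^2(W,\partial W)$. By (I), it follows that
$g_*c=\epsilon c$ for every $c\in H_2(W)$ of finite order.

On the other hand, $g$ acts on $H_2(A)$ by $-\epsilon$, in view of
(\ref{kun}). So the image $\bar c\in H_2(A)\cong\Z_3$ of such a class
satisfies $\epsilon\bar c=-\epsilon\bar c$. Hence $\bar c=0$.
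$\Box$

\section{Non-invertibility}
\label{themain}

\begin{sect}{\bf Theorem.\/} \label{main}
The $2$-twist spun trefoil $K$ is not ambient isotopic to $K$ with its
orientation reversed.
\end{sect}
{\it Proof.\/}
By Lemma~\ref{pi}, Section~\ref{cover} applies to $K$. The group $H_2(W)$
is finite by Lemma~\ref{finite}, and it maps onto $H_2(A)\neq0$ by
(III). By Proposition~\ref{key}, $K$ has no inversion.
$\Box$

\begin{sect}{\bf Theorem.\/} \label{stable}
Every surface $F$ obtained from $K$ by attaching trivial $1$-handles is
non-invertible.
\end{sect}
{\it Proof.\/}
Choose a small $4$-ball $B$, disjoint from the exterior $X_K$ of $K$,
that meets $K$ in an unknotted disk $D$. Up to isotopy, $F$ is obtained
by replacing $D$ with a punctured unknotted surface $D'\subset B$ having
the same boundary. The groups of $B\setminus D$, $B\setminus D'$, and
$\partial B\setminus\partial D$ are infinite cyclic, generated by a
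common meridian. By van Kampen's theorem, the inclusions of
$S^4\setminus(K\cup{\rm Int}\,B)$ into $S^4\setminus K$ and into
$S^4\setminus F$ induce isomorphisms of fundamental groups.

Taking a thin tubular neighborhood of $F$, we thus get an inclusion of
exteriors $X_K\subset X_F$ that is an isomorphism on $\pi_1$ and
preserves meridians. It lifts to an inclusion $W_K\subset W_F$ of double
covers, and the surjection $H_2(W_K)\to H_2(A)$ factors through
$H_2(W_F)$. Since $H_2(W_K)$ is finite, some element of finite order in
$H_2(W_F)$ has non-zero image in $H_2(A)$. Now apply
Proposition~\ref{key}.
$\Box$

\begin{sect}{\bf Remark.\/} {\rm
The proof also excludes inversions that are merely homeomorphisms. Such
a map acts by $-1$ on $H_1(S^4\setminus F)$, by Alexander duality. It
lifts to the double cover $Y\cong{\rm Int}\,W$ of $S^4\setminus F$, and
the lift extends to the one-point compactification
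$Y^+\cong W/\partial W$. In Proposition~\ref{key}, replace
$(W,\partial W)$ by $(Y^+,\infty)$, and use duality in the form
$H^2(Y^+,\infty)=H^2_c(Y)\cong H_2(Y)$.
}\end{sect}

For a knotted sphere whose group is $G$ with $z^3=1$ replaced by $z^n=1$
($n$ odd), the exponent $\epsilon$ is a unit modulo $n$. The two
computations in Proposition~\ref{key} then give $\epsilon^{-1}$ and
$-\epsilon$, so an inversion requires $\epsilon^2\equiv-1\pmod n$. This
congruence has no solution for $n=3$. It does have one for $n=5$, in
agreement with the invertibility of the $2$-twist spun figure 8 knot
(see \cite{Gordon}).

\end{document}
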